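\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\M}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\seq}{\subseteq}
\newcommand{\Tp}{T_{\mathrm{port}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\SOP}{\operatorname{SOP}}
\newcommand{\NSOP}{\operatorname{NSOP}}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
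\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{NSOP$_4$ and the symmetry of independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable homogeneous structure, in a finite relational language, whose theory is $\NSOP_4$ but in which Conant-independence is neither symmetric nor transitive. Mutchnik has shown that symmetry of this relation implies $\NSOP_4$, and our example refutes the converse. The failure persists for every notion of Morley sequence between coheir sequences and nondividing sequences, even though the theory satisfies all of Conant's axioms for free amalgamation except freedom. We then show that every complete theory has a canonical symmetric independence relation over models, which is Kim-independence in $\NSOP_1$ theories and algebraic independence in free amalgamation theories. Finally, we characterize the theories that are $\NSOP_n$ for some $n$ by an independence theorem for polygons, and show that its sharp form fails for $n=4$.
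\end{abstract}

\maketitle

\section{Introduction}

The best understood classes of unstable theories without the strict order property are characterized by the symmetry of an independence relation. A theory is simple exactly when nonforking is symmetric \cite{Kim}, and $\NSOP_1$ exactly when Kim-independence is symmetric \cite{KR1}. By theorems of Mutchnik \cite{Mu1} and Chernikov \cite{Ch}, the classes $\NSOP_1$, $\NSOP_2$, and $\NSOP_3$ coincide. So the next class in Shelah's hierarchy \cite{Sh} is $\NSOP_4$, and it is natural to look for a characterization of the same kind.

The standard proofs of $\NSOP_4$ go through some form of free amalgamation. Extending an argument of Patel, Conant \cite{Co} axiomatized this method: a stationary independence relation which satisfies a \emph{freedom} axiom yields $\NSOP_4$. Mutchnik \cite{Mu2} then proposed a candidate for the missing relation, building on the strong Kim-dividing of \cite{KRS}. A formula \emph{Conant-divides} over a model if it divides along every invariant Morley sequence, and \emph{Conant-independence} is the associated notion of nonforking. It agrees with Kim-independence in $\NSOP_1$ theories. Mutchnik proved that it is symmetric in free amalgamation theories and in several other families of examples, and that any theory in which it is symmetric is $\NSOP_4$. The converse was left open. We show that it is false.

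\begin{theorem}\label{thm:A}
There is a countable homogeneous structure, in a finite relational language, whose theory $\Tp$ has the following properties.
\begin{enumerate}[$(a)$]
\item $\Tp$ has a stationary independence relation satisfying the closure axiom.
\item $\Tp$ is $\NSOP_4$. Moreover, the type of two terms of any indiscernible sequence can be realized along the arcs of any oriented graph without directed triangles.
\item Conant-independence is neither symmetric nor transitive in $\Tp$. This remains true if invariant Morley sequences are replaced, in its definition, by coheir sequences, nonforking sequences, or nondividing sequences.
\end{enumerate}
\end{theorem}

The three parts exclude three natural ways of repairing the converse. By $(a)$, it does not help to assume every axiom of \cite{Co} other than freedom. By $(b)$, it does not help to replace the directed $4$-cycle in the definition of $\NSOP_4$ by other oriented graphs, short of assuming $\NSOP_3$. By $(c)$, it does not help to pass to another of the usual notions of Morley sequence. The relation obtained from nonforking sequences is called $1$-$\eth$-independence in \cite{Mu3}, where its symmetry is shown to imply $\NSOP_5$. The converse of that result therefore fails as well. Parts $(a)$, $(b)$, and $(c)$ are Proposition \ref{prop:SIR}, Theorem \ref{thm:graphs}, and Theorem \ref{thm:asym}.

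The idea of the construction is as follows. To break symmetry we forbid a certain $4$-cycle. Ordinarily, a forbidden $4$-cycle can be spread out along an indiscernible sequence to witness $\SOP_4$. In our cycle, one corner is definable from its two neighbors. Along an indiscernible sequence this corner has to be constant, and so no witness arises.

We then ask what remains true. Conant-independence comes from applying the conclusion of Kim's lemma once. If one closes under this rule instead, then symmetry returns, with no assumption on the theory.

\begin{theorem}\label{thm:B}
In any complete theory $T$, there is a smallest relation $\ind^\infty$ over models satisfying monotonicity, existence, strong finite character, and witnessing. It is symmetric, satisfies extension, and lies between Conant-independence and algebraic independence. Moreover:
\begin{enumerate}[$(a)$]
\item $T$ is $\NSOP_1$ if and only if $\ind^\infty$ satisfies the independence theorem, and in this case $\ind^\infty$ is Kim-independence.
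\item If $T$ is a free amalgamation theory then $\ind^\infty$ is algebraic independence.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:sym}. In Section \ref{sec:poly} we regard the independence theorem as a statement about triangles, and consider its analogue for polygons. We show that $\NSOP_n$ gives a symmetric relation with amalgamation of $(2n-1)$-gons, which characterizes the union of the $\NSOP_n$ hierarchy. In $\Tp$, however, no symmetric relation implied by coheir independence amalgamates squares. We do not obtain a characterization of $\NSOP_4$ itself by symmetry, and the paper ends with two questions in this direction.

\section{Notation and Definitions}

Throughout, $T$ is a complete theory with monster model $\M$, and $M,N$ are small elementary submodels. Lowercase letters may denote small infinite tuples. We write $a\ind^u_M b$ if $\tp(a/Mb)$ is finitely satisfiable in $M$, and $a\ind^d_M b$ if it does not divide over $M$. \emph{Algebraic independence} over $M$ means $\acl(Ma)\cap\acl(Mb)=M$. A \emph{coheir sequence} over $M$ is a Morley sequence, over $M$, of a global type finitely satisfiable in $M$.

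\begin{definition}
Let $n\geq 3$. Then $T$ is $\NSOP_n$ if, for every indiscernible sequence $(a_i)_{i<\omega}$, there are tuples $(c_t)_{t\in\mathbb{Z}/n\mathbb{Z}}$ with $c_tc_{t+1}\equiv a_0a_1$ for all $t$. Otherwise $T$ has $\SOP_n$.
\end{definition}

A \emph{relation over $M$} is an $\Aut(\M/M)$-invariant binary relation $R$ on small sets, which we also apply to tuples. It is \emph{monotone} if it is preserved by shrinking either side. We call $R$ \textbf{extensible} if it is monotone and, whenever $a\mathrel{R}b$ and $c$ is a tuple,
\begin{enumerate}
\item[(L)] there is $c'\equiv_{Ma}c$ such that $ac'\mathrel{R}b$, and
\item[(R)] there is $c'\equiv_{Mb}c$ such that $a\mathrel{R}bc'$.
\end{enumerate}
The following facts are standard.

\begin{fact}\label{fact:basic}$~$
\begin{enumerate}[$(a)$]
\item $\ind^u_M$ is extensible. If $(b_i)_{i<\omega}$ is a coheir sequence over $M$ and $c_0$ is any tuple, then there are $c_1,c_2,\ldots$ such that $(b'_ic_i)_{i<\omega}$ is a coheir sequence over $M$, for some $b'_{<\omega}\equiv_{Mb_0}b_{<\omega}$.
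\item Every indiscernible sequence $(a_i)_{i<\omega}$ is a coheir sequence over some model.
\item \textnormal{(extraction)} Given a set $C$ and a long enough sequence of tuples of the same length, there is a $C$-indiscernible sequence, each finite subsequence of which has the same type over $C$ as some finite subsequence of the given one.
\end{enumerate}
\end{fact}

We treat the variants of Conant-independence together.

\begin{definition}\label{def:conant}
Let $\cS$ assign to each model $M$ an $\Aut(\M/M)$-invariant class $\cS_M$ of $M$-indiscernible sequences.
\begin{enumerate}
\item A formula $\varphi(x,b)$ \textbf{$\cS$-divides} over $M$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for every $(b_i)_{i<\omega}\in\cS_M$ with $b_0=b$.
\item $a\ind^{\cS}_M b$ if $\tp(a/Mb)$ implies no finite disjunction of formulas which $\cS$-divide over $M$.
\item $\cS$ is \textbf{admissible} if each $\cS_M$ contains all coheir sequences over $M$, and each $(b_i)_{i<\omega}\in\cS_M$ satisfies $b_1\ind^d_M b_0$ or $b_0\ind^d_M b_1$.
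\end{enumerate}
\textbf{Conant-independence} is $\ind^{\cS}$ when $\cS_M$ is the class of Morley sequences of global $M$-invariant types.
\end{definition}

All of the classes named in Theorem \ref{thm:A}$(c)$ are admissible.

\begin{lemma}\label{lem:crit}
Suppose there are a coheir sequence $(b_i)_{i<\omega}$ over $M$ and a tuple $a'$ such that $a'b_i\equiv_M ab$ for all $i$. Then $a\ind^{\cS}_M b$ for every admissible $\cS$.
\end{lemma}
\begin{proof}
Suppose $\tp(a/Mb)\vdash\bigvee_{j<k}\psi_j(x,c^j)$, and let $c=(c^j)_{j<k}$. By Fact \ref{fact:basic}$(a)$ and an automorphism, we may assume the given sequence is part of a coheir sequence $(b_ic_i)_{i<\omega}$ starting with $bc$. For some $j$, we have $\psi_j(a',c^j_i)$ for infinitely many $i$. So $\psi_j(x,c^j)$ is consistent along the coheir sequence $(c^j_i)_{i<\omega}$, and does not $\cS$-divide.
\end{proof}

Finally, we recall the terminology of \cite[Section 2]{Co}. A \emph{stationary independence relation} is an invariant, monotone, symmetric ternary relation $\ind$ with three further properties.
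\begin{enumerate}[$(i)$]
\item \textit{(full transitivity)} If $D\seq C\seq B$, then $A\ind_D B$ is equivalent to the conjunction of $A\ind_D C$ and $A\ind_C B$.
\item \textit{(full existence)} Any type over an algebraically closed set $C$ has a realization independent over $C$ from any given set.
\item \textit{(stationarity)} If $C\seq a\cap b$, all three are algebraically closed, and $a\ind_C b$, then $\tp(ab/C)$ is determined by $\tp(a/C)$ and $\tp(b/C)$.
\end{enumerate}
The \emph{closure} axiom says that $ab$ is algebraically closed in the situation of $(iii)$. The \emph{freedom} axiom says that $A\ind_C B$ implies $A\ind_D B$ whenever $C\cap AB\seq D\seq C$. A \emph{free amalgamation theory} is one with a stationary independence relation satisfying closure and freedom.

\section{The Example}\label{sec:ex}

We consider structures with three kinds of elements, called \emph{vertices}, \emph{ports}, and \emph{hubs}. Each port $y$ lies \emph{at} a vertex $\pi(y)$. There is a symmetric relation $E$ on ports, whose pairs are called \emph{edges}, and a relation $I(h,y)$ between hubs and ports, read ``$h$ is \emph{attached} to $y$''. An edge $\{y,z\}$ lies \emph{between} the vertices $\pi(y)$ and $\pi(z)$.

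\begin{definition}
Such a structure is a \textbf{port system} if it satisfies the following axioms.
\begin{enumerate}
\item[(P1)] Every edge lies between two distinct vertices, and between any two vertices there is at most one edge.
\item[(P2)] Any two distinct ports attached to the same hub form an edge.
\end{enumerate}
\end{definition}

In a port system, a hub $h$ is attached to at most one port at a given vertex $v$. We denote this port by $h[v]$ when it exists. Two hubs $h,h'$ \textbf{split at $v$} if $h[v]$ and $h'[v]$ exist and are distinct. In this case there is no other vertex $w$ at which both hubs have a port, since $\{h[v],h[w]\}$ and $\{h'[v],h'[w]\}$ would violate (P1). In particular:
\begin{equation*}
\text{two hubs split at no more than one vertex, and hubs that split share no port.}\tag{$\dagger$}
\end{equation*}

\begin{definition}
A subset $A$ of a port system is \textbf{closed} if:
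\begin{enumerate}
\item[(C1)] $\pi(y)\in A$ for every port $y\in A$;
\item[(C2)] if $h,v\in A$ and $h[v]$ exists, then $h[v]\in A$;
\item[(C3)] both ports of any edge between two vertices of $A$ are in $A$;
\item[(C4)] if two hubs of $A$ split at $v$, then $v\in A$.
\end{enumerate}
The smallest closed set containing $A$ is denoted $\cl(A)$.
\end{definition}

To obtain $\cl(A)$, one first adds the vertices required by (C1) and (C4), and then the ports required by (C2) and (C3). No hubs are added, and the new ports lie at vertices already present. So the process stops there, and every element of $\cl(A)$ is generated by at most four elements of $A$.

We view port systems in the language with predicates for the three kinds of elements, the relations $E$ and $I$, and function symbols for the four partial operations in (C1)--(C4). Each function returns its first argument where the operation is undefined. Substructures are then exactly the closed subsets, and the class of port systems is uniformly locally finite.

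Suppose $A$ and $B$ are port systems whose intersection $C$ is a substructure of both. Let $A*_C B$ be the union of $A$ and $B$, with an edge added between any two distinct ports attached to a common hub.

\begin{lemma}\label{lem:AP}
$A*_C B$ is a port system, and $A$ and $B$ are substructures of it.
\end{lemma}
\begin{proof}
Every attachment comes from $A$ or from $B$. If $h,v\in A$ and $h$ has a port at $v$ in $B$, then $h,v\in C$, and so this port is in $C$. Hence the ports of $h$ at $v$ are the same as in $A$. The same holds for $B$. Therefore each hub has at most one port at each vertex, every edge lies between distinct vertices, and $A$ and $B$ satisfy (C2).

Fix vertices $v,w\in A$. An edge of $B$ between them lies in $C$, since in this case $v,w\in C$. An edge between them required by a hub $h$ is already an edge of $A$ if $h\in A$, and already an edge of $B$ if $h\notin A$. So the edges between $v$ and $w$ are those of $A$. Again, the same holds for $B$.

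Now fix vertices $v\in A\setminus C$ and $w\in B\setminus C$. Every edge between them has the form $\{h[v],h[w]\}$ for some $h\in C$. Since $C$ is closed in $A$ and in $B$, no two hubs of $C$ split at $v$ or at $w$. So there is at most one such edge, and (P1) holds.

Finally, two hubs of $A$ splitting at a vertex of $B\setminus C$ would both be in $C$, which is impossible. So $A$, and likewise $B$, satisfies (C4).
\end{proof}

It follows that the finite port systems form a Fra\"{i}ss\'{e} class. Let $\Tp$ be the theory of its limit. By uniform local finiteness, $\Tp$ is $\aleph_0$-categorical and eliminates quantifiers \cite[Theorem 7.4.1]{Ho}. We will use two consequences without comment. First, any isomorphism between small closed subsets of $\M\models\Tp$ is elementary. Second, if a closed set $C\subset\M$ is a substructure of a small port system $A$, then $A$ embeds in $\M$ over $C$, with closed image. Since Lemma \ref{lem:AP} makes no identifications, we also have $\acl=\cl$.

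\begin{remark}
Each element of $\cl(A)$ is the value of a term at four elements of $A$, and the isomorphism type of a closed set is determined by unary and binary relations. So a map which is elementary on all subsets of $A$ of size at most $8$ extends to an isomorphism of closures. Thus the limit is interdefinable with a homogeneous structure in a finite relational language, namely the one with a symbol for each $8$-type.
\end{remark}

For closed sets $A,B\supseteq C$ in $\M$, write $A\ind_C B$ if $A\cap B=C$, and $A\cup B$ is closed and equal to $A*_C B$. The last equality says that no attachment joins $A\setminus C$ to $B\setminus C$, and that any edge joining these sets has both ports attached to some hub in $C$. For arbitrary sets, let $A\ind_C B$ mean $\cl(AC)\ind_{\cl(C)}\cl(BC)$.

\begin{proposition}\label{prop:SIR}
The relation $\ind$ is a stationary independence relation for $\Tp$, and satisfies closure.
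\end{proposition}
\begin{proof}
Invariance, symmetry, and closure are immediate. Full existence follows from Lemma \ref{lem:AP}, and stationarity from quantifier elimination.

For the remaining axioms, fix closed sets $C\seq A$ and $C\seq B'\seq B$, and suppose $A\ind_C B$. We check that $A\cup B'$ is closed. Condition (C1) is clear. A hub and a vertex at which it has a port lie together in $A$ or together in $B$, and $(A\cup B')\cap B=B'$. This gives (C2) and (C4). An edge between $v\in A\setminus C$ and $w\in B'\setminus C$ has the form $\{h[v],h[w]\}$ with $h\in C$, which gives (C3). It is now clear that $A\ind_C B'$ and $A\cup B'\ind_{B'}B$. So we have monotonicity and one direction of full transitivity.

Conversely, suppose $A\ind_C B'$ and $A\cup B'\ind_{B'}B$. Then $A\cap B=C$, the set $A\cup B$ is closed, and no attachment joins $A\setminus C$ to $B\setminus C$. An edge joining these sets has both ports attached to a hub in $B'$. This hub is attached to a port of $A\setminus C$, and so it lies in $C$. Hence $A\ind_C B$.
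\end{proof}

Freedom fails for $\ind$. Two ports which are attached to a hub $h$, and independent over $h$, form an edge, and so they are not independent over $\emptyset$.

\section{NSOP$_4$}

In this section $\M\models\Tp$. An \emph{oriented graph} is a directed graph with no loops and no $2$-cycles.

\begin{theorem}\label{thm:graphs}
Let $(a_i)_{i<\omega}$ be an indiscernible sequence, and let $\Gamma$ be a small oriented graph without directed triangles. Then there are tuples $(c_\gamma)_{\gamma\in\Gamma}$ such that $c_\gamma c_\delta\equiv a_0a_1$ whenever $\gamma\to\delta$.
\end{theorem}
\begin{proof}
Stretch the sequence so that it is indexed by $\omega\times\mathbb{Q}$, ordered lexicographically, and call $\{i\}\times\mathbb{Q}$ the \emph{$i$th block}. Given a finite set $S$ of positive integers, let $B(S)$ be the closure of the terms in the blocks numbered by $S\cup\{0\}$.

\smallskip
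\noindent\textit{Claim 1}: $B(S)\cap B(S')=B(S\cap S')$.

\noindent\textit{Proof}: Suppose $e=f(a_P)=f'(a_{P'})$, where $f,f'$ are terms of the language, and $P,P'$ are finite increasing tuples of indices from the respective blocks. An index in $P\setminus P'$ can be moved slightly without changing the order type of $PP'$, and hence without changing the value of $f$. By indiscernibility, the value of $f$ on increasing tuples is unaffected by any change in that one coordinate. Moving one coordinate at a time, we see that $e=f(a_{P''})$ for every increasing $P''$ which agrees with $P$ in the positions occupied by $P\cap P'$. The blocks are dense without endpoints. So we may choose $P''$ inside the blocks that meet $P\cap P'$, or inside block $0$ if $P\cap P'=\emptyset$. Thus $e\in B(S\cap S')$.\hfill$\dashv$
\smallskip

Each element $e$ of these sets therefore has a \emph{support}, namely the least $S$ with $e\in B(S)$. An increasing bijection $S\to S'$ induces an isomorphism $B(S)\to B(S')$, and these isomorphisms respect supports and restrictions.

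By a \emph{clique} we mean a finite, possibly empty, set of pairwise adjacent elements of $\Gamma$. Since there are no directed triangles, every clique is linearly ordered by $\to$. For each clique $S$, take a copy $B_S$ of $B(\{1,\ldots,|S|\})$, with its positive blocks renamed by the elements of $S$ in order. Glue these copies along the natural embeddings $B_S\to B_{S'}$ for $S\seq S'$. The resulting set $U$ is the disjoint union, over all cliques $S$, of the elements of $B_S$ with support exactly $S$. We write $s(e)$ for the support of $e\in U$, so that $e\in B_S$ if and only if $s(e)\seq S$. Since closures contain no new hubs, the support of a hub has at most one element.

Give $U$ the map $\pi$, the attachments, and the edges of the systems $B_S$. Then add an edge between any two distinct ports attached to a common hub. We will show that $U$ is a port system, with each $B_S$ as a substructure. Condition (C1) and axiom (P2) are clear.

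Call elements of $U$ \emph{compatible} if they lie in a common $B_S$, that is, if the union of their supports is a clique. Finitely many pairwise compatible elements are compatible.

If a hub $h$ is attached to a port at $v$, then this happens in some $B_S$. So $h$ and $v$ are compatible, and the port lies in the closed subset $B_{s(h)\cup s(v)}$. Hence each hub has at most one port at each vertex, every edge lies between distinct vertices, and each $B_S$ satisfies (C2).

Next, suppose $v,w$ are compatible vertices. If a hub $h$ has ports at both, then $h,v,w$ lie in a common $B_S$, where $\{h[v],h[w]\}$ is already an edge. So every edge between $v$ and $w$ comes from some $B_S$, and therefore from $B_{s(v)\cup s(w)}$. Thus (P1) holds for compatible vertices, and each $B_S$ gains no edges and satisfies (C3).

\smallskip
\noindent\textit{Claim 2}: Suppose $h,h'$ split at $v$. If $h,h'$ are compatible then $s(v)\seq s(h)\cup s(h')$. Otherwise $s(v)=\emptyset$.

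\noindent\textit{Proof}: In the first case, $h,h',v$ and the two ports lie in a common $B_S$, in which $B_{s(h)\cup s(h')}$ is closed.

In the second case, $s(h)=\{\gamma\}$ and $s(h')=\{\gamma'\}$, where $\gamma,\gamma'$ are distinct and nonadjacent. The sets $S=s(v)\cup\{\gamma\}$ and $S'=s(v)\cup\{\gamma'\}$ are cliques, and so $\gamma,\gamma'\notin s(v)$. Choose an injection $\iota$ from $S\cup S'$ to the positive integers, which is increasing on each of $S$ and $S'$. It induces isomorphisms $B_S\to B(\iota S)$ and $B_{S'}\to B(\iota S')$, which agree on $B_{S\cap S'}$. Their union is injective by Claim 1. So the images of $h,h'$ split at the image of $v$ in $\M$. By (C4), the image of $v$ lies in $B(\{\iota\gamma,\iota\gamma'\})$. Hence $s(v)\seq\{\gamma,\gamma'\}$, and so $s(v)=\emptyset$.\hfill$\dashv$
\smallskip

By Claim 2, each $B_S$ satisfies (C4). It remains to verify (P1) for incompatible vertices $v,w$. Two distinct edges between them would come from hubs $h,h'$, each having ports at both vertices, which split at one of them, say $v$. Since $v,w$ are incompatible, $s(v)\neq\emptyset$. By Claim 2, $h,h'$ are compatible and $s(v)\seq s(h)\cup s(h')$. But $h,h',w$ are pairwise compatible, and so $v$ and $w$ are compatible, a contradiction.

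Now embed $U$ in $\M$, and let $c_\gamma$ be the term of $B_{\{\gamma\}}$ with index $(\gamma,0)$. If $\gamma\to\delta$ then $B_{\{\gamma,\delta\}}$ is a closed copy of $B(\{1,2\})$, and so $c_\gamma c_\delta\equiv a_0a_1$.
\end{proof}

\begin{corollary}
$\Tp$ is $\NSOP_4$ and has $\SOP_3$.
\end{corollary}
\begin{proof}
For $\NSOP_4$, apply Theorem \ref{thm:graphs} to a directed $4$-cycle. For $\SOP_3$, take ports $y_i,z_i$ ($i<\omega$) at pairwise distinct vertices, with all possible edges except $\{z_i,y_j\}$ for $i<j$. Add hubs $h_k$, attached to $y_i$ for $i<k$ and to $z_j$ for $j>k$. Once this port system is embedded in $\M$, the sequence $a_i=(y_i,h_i,z_i)$ is indiscernible. In a directed triangle realizing $\tp(a_0a_1)$, a hub would be attached to two distinct ports which do not form an edge.
\end{proof}

So the restriction on $\Gamma$ in Theorem \ref{thm:graphs} is necessary. The theorem also applies to the circular oriented graphs which define Mutchnik's properties $\NSOP_r$ \cite{Mu4}, for every real $r>3$.

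\section{Conant-Independence}

We continue to work in $\Tp$.

\begin{theorem}\label{thm:asym}
For every model $M$ there are a hub $a$, a port $b$, and a model $N\supseteq M$ such that, for every admissible $\cS$:
\begin{enumerate}[$(a)$]
\item $a\nind^{\cS}_M b$;
\item $b\ind^{\cS}_M a$;
\item $a\ind^{\cS}_M N$ and $a\ind^{\cS}_N b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Extend $M$ by a vertex $v$, a port $b$ at $v$, and two hubs $a,h$, each attached only to $b$. Add no edges. This is a port system $A$ with $M$ as a substructure, and we may assume $A$ is a closed subset of $\M$. The sets $Ma$, $Mbv$, $Mabv$, $Mh$, $Mha$, and $Mhbv$ are all closed.

Part $(a)$. We first show that $E(y,b)$ divides over $M$. Extend $Mbv$ by further ports $b^1,b^2,\ldots$ at $v$, with no new edges or attachments, and set $b^0=b$. The sequence $(b^i)_{i<\omega}$ is $M$-indiscernible, and $E(y,b^0)\wedge E(y,b^1)$ contradicts (P1). The formula $y=b$ also divides over $M$.

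Now let $(b_i)_{i<\omega}\in\cS_M$, with $b_0=b$. Since $\cS$ is admissible and $E$ is symmetric, $b_0$ and $b_1$ are distinct and do not form an edge. By (P2), $I(x,b_0)\wedge I(x,b_1)$ is inconsistent. So the formula $I(x,b)\in\tp(a/Mb)$ $\cS$-divides over $M$.

Part $(b)$. Let $(a_i)_{i<\omega}$ be a coheir sequence over $M$ in $\tp(a/M)$. No $a_i$ has a port at a vertex of $M$, or splits with a hub of $M$. Splitting is a definable relation. So, by finite satisfiability, no two of the $a_i$ split. Hence $Ma_{<\omega}$ is closed. Extend it by a vertex $v'$ with one port $b'$, attached to exactly the hubs $a_i$. In this port system, $Ma_{<\omega}$ is closed, and each $Ma_ib'v'$ is closed and isomorphic to $Mabv$ over $M$. After embedding over $Ma_{<\omega}$, we have $b'a_i\equiv_M ba$ for all $i$. Apply Lemma \ref{lem:crit}.

Part $(c)$. Choose a model $N\supseteq Mh$ with $A\ind_{Mh}N$. By Proposition \ref{prop:SIR}, the sets $Na$, $Nbv$, and $Nabv$ are closed. In $Nabv$, the hub $a$ is attached only to $b$, and $b$ is the only port at $v$.

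Let $(N_i)_{i<\omega}$ be a coheir sequence over $M$ in $\tp(N/M)$. Extend $\cl(N_{<\omega})$ by a hub $a'$ with no attachments. Then $a'N_i\equiv_M aN$ for all $i$, and so $a\ind^{\cS}_M N$.

Finally, let $(b_i)_{i<\omega}$ be a coheir sequence over $N$ in $\tp(b/N)$, and set $v_i=\pi(b_i)$. Every $b_i$ is attached to $h\in N$, and so any two of them form an edge. We may therefore extend $\cl(Nb_{<\omega})$ by a hub $a'$ attached to exactly the ports $b_i$. This hub has no port at a vertex of $N$. Moreover, it splits with no hub of $N$, since $Nb_iv_i$ is closed and so $b_i$ is the only port which a hub of $N$ can have at $v_i$. Hence each $Na'b_iv_i$ is closed and isomorphic to $Nabv$ over $N$. By Lemma \ref{lem:crit}, $a\ind^{\cS}_N b$.
\end{proof}

Parts $(a)$ and $(b)$ show that symmetry fails. Since $(a)$ implies $a\nind^{\cS}_M Nb$, part $(c)$ shows that transitivity fails. This completes the proof of Theorem \ref{thm:A}.

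\section{Symmetry in Arbitrary Theories}\label{sec:sym}

Now let $T$ be any complete theory, and fix a model $M$. Given a relation $R$ over $M$, a sequence $(b_i)_{i<\omega}$ is \emph{$R$-Morley} if it is $M$-indiscernible and $b_i\mathrel{R}b_{<i}$ for all $i$.

\begin{definition}\label{def:four}
We consider the following axioms for a monotone relation $R$ over $M$.
\begin{enumerate}[$(i)$]
\item \textit{(existence)} $m\mathrel{R}b$ for all $b$ and all tuples $m$ from $M$.
\item \textit{(strong finite character)} If $a\mathrel{R}b$ fails, then there are finite subtuples $a_0,b_0$ of $a,b$, and $\varphi(x_0,b_0)\in\tp(a_0/Mb_0)$, such that $a'\mathrel{R}b_0$ fails for every $a'\models\varphi(x_0,b_0)$.
\item \textit{(witnessing)} If $(b_i)_{i<\omega}$ is $R$-Morley and $Ma$-indiscernible, then $a\mathrel{R}b_0$.
\end{enumerate}
Let $\ind^\infty_M$ be the intersection of all monotone relations over $M$ satisfying $(i)$--$(iii)$.
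\end{definition}

The relation which always holds satisfies these axioms, and each axiom is preserved by intersections. So $\ind^\infty_M$ is the smallest relation satisfying them. Existence and strong finite character show that $\ind^u_M$ implies $\ind^\infty_M$. The idea of iterating the witnessing rule comes from the finite hierarchy of relations in \cite{Mu3}.

\begin{theorem}\label{thm:sym}
$\ind^\infty_M$ is extensible and symmetric.
\end{theorem}
\begin{proof}
Let $R$ be the union of all extensible relations contained in $\ind^\infty_M$. Then $R$ is extensible, and it satisfies existence because it contains $\ind^u_M$. We show that $R$ satisfies the other two axioms, and hence equals $\ind^\infty_M$.

\smallskip
\noindent\textit{Claim 1}: $R$ satisfies strong finite character.

\noindent\textit{Proof}: Call a formula $\varphi(x_0,b_0)$ over $Mb_0$, with $x_0,b_0$ finite, \emph{bad} if it has no realization $a'$ with $a'\mathrel{R}b_0$. Let $a\mathrel{\bar R}b$ mean that $\tp(a/Mb)$ contains no bad formula $\varphi(x_0,b_0)$ with $b_0\seq b$. Then $\bar R$ is monotone and contained in $\ind^\infty_M$. It suffices to show that $\bar R$ is extensible, since then $\bar R\seq R$.

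Suppose $a\mathrel{\bar R}b$ and fix $c$. Take finite subtuples $a_0,b_0,c_0$, and formulas $\varphi(x_0,b_0)\in\tp(a_0/Mb_0)$ and $\psi(x_0,z_0)\in\tp(a_0c_0/M)$. There is some $a'$ with $a'\mathrel{R}b_0$ which realizes $\varphi\wedge\exists z_0\,\psi$. By (L) for $R$, there is $c'$ with $\psi(a',c')$ and $a'c'\mathrel{R}b_0$. By monotonicity, no subtuple of $a'c'$ satisfies a bad formula in a subtuple of $b_0$. Compactness now gives $a^*c^*\equiv_M ac$ with $a^*\equiv_{Mb}a$ and $a^*c^*\mathrel{\bar R}b$, which proves (L) for $\bar R$.

Similarly, by (R) for $R$, the formula $\varphi(x_0,b_0)$ has a realization $a''$ with $a''\mathrel{R}b_0c_0$. Compactness gives $a^*\equiv_{Mb}a$ with $a^*\mathrel{\bar R}bc$, which proves (R) for $\bar R$.\hfill$\dashv$

\smallskip
\noindent\textit{Claim 2}: $R$ satisfies witnessing.

\noindent\textit{Proof}: Let $a\mathrel{R^+}b$ mean that there is an $Ma$-indiscernible $R$-Morley sequence $(b_i)_{i<\omega}$ with $b_0=b$. Then $R^+$ is monotone and contained in $\ind^\infty_M$. As before, it suffices to show that $R^+$ is extensible. Fix such $a$ and $(b_i)_{i<\omega}$, and a tuple $c$.

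By Ramsey's theorem and compactness, some $Mac$-indiscernible sequence has the same type over $Ma$ as $b_{<\omega}$. Moving it to $b_{<\omega}$ over $Ma$ gives (L).

For (R), stretch the sequence to a large length $\lambda$. By Claim 1, $b_\alpha\mathrel{R}b_{<\alpha}$ for all $\alpha<\lambda$. We construct tuples $b'_\alpha c'_\alpha\equiv_M bc$ such that
\[
b'_{\leq\alpha}\equiv_M b_{\leq\alpha}\quad\text{and}\quad b'_\alpha c'_\alpha\mathrel{R}b'_{<\alpha}c'_{<\alpha}.
\]
At stage $\alpha$, choose $b'_\alpha$ satisfying the first condition, so that $b'_\alpha\mathrel{R}b'_{<\alpha}$. By (R) for $R$, we may move $b'_\alpha$ over $Mb'_{<\alpha}$ so that $b'_\alpha\mathrel{R}b'_{<\alpha}c'_{<\alpha}$. Then (L) provides $c'_\alpha$.

By extraction and an automorphism over $M$, there are tuples $c_i$ such that $(b_ic_i)_{i<\omega}$ is $R$-Morley and $b_0c_0\equiv_M bc$. Applying Ramsey's theorem over $Ma$, followed by an automorphism over $Ma$ which restores $b_{<\omega}$, we may assume this sequence is $Ma$-indiscernible. Then $c_0\equiv_{Mb}c$ and $a\mathrel{R^+}bc_0$.\hfill$\dashv$
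\smallskip

So $\ind^\infty_M$ is extensible. For symmetry, suppose $a\ind^\infty_M b$. Using (R), build a long sequence of tuples $a_\alpha\equiv_{Mb}a$ with $a_\alpha\ind^\infty_M ba_{<\alpha}$. Extraction gives an $Mb$-indiscernible $\ind^\infty_M$-Morley sequence, which we may take to start with $a$. By witnessing, $b\ind^\infty_M a$.
\end{proof}

\begin{proposition}\label{prop:compare}$~$
\begin{enumerate}[$(a)$]
\item If $a\ind^d_M b$ then $a\ind^\infty_M b$.
\item If every sequence in $\cS_M$ is $\ind^\infty_M$-Morley, then $a\ind^{\cS}_M b$ implies $a\ind^\infty_M b$. In particular, Conant-independence implies $\ind^\infty$.
\item $\ind^\infty$ implies algebraic independence.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. If $a\ind^d_M b$, then any coheir sequence starting with $b$ has an $Mb$-conjugate which is $Ma$-indiscernible. Apply witnessing.

Part $(b)$. Suppose $a\nind^\infty_M b$, and let $\varphi(x_0,b_0)$ be given by strong finite character. If this formula were consistent along an $\ind^\infty_M$-Morley sequence then, by Ramsey's theorem, the sequence would be indiscernible over $M$ and some realization of the formula. This contradicts witnessing. So $\varphi(x_0,b_0)$ $\cS$-divides over $M$. Invariant Morley sequences are $\ind^\infty_M$-Morley by part $(a)$.

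Part $(c)$. Algebraic independence is monotone and satisfies existence. Suppose $e\in(\acl(Ma_0)\cap\acl(Mb_0))\setminus M$. Let $\chi(z,a_0)$ be a formula over $Ma_0$ satisfied by $e$, with exactly $k$ solutions. Strong finite character is witnessed by the formula saying that $\chi(z,x_0)$ has $k$ solutions, one of which is an $Mb_0$-conjugate of $e$. Finally, if $(b_i)_{i<\omega}$ is $Ma$-indiscernible, then $\acl(Ma)\cap\acl(Mb_0)\seq\acl(Mb_1)$. This gives witnessing, and so part $(c)$ follows from the minimality of $\ind^\infty_M$.
\end{proof}

The \emph{independence theorem} for a relation $\ind$ over models says that if $b\ind_M c$, $a\ind_M b$, $a'\ind_M c$, and $a\equiv_M a'$, then $\tp(a/Mb)\cup\tp(a'/Mc)$ has a realization $a''$ with $a''\ind_M bc$. We use the following results.

\begin{fact}\label{fact:KR}$~$
\begin{enumerate}[$(a)$]
\item \cite{KR1,KR2} If $T$ is $\NSOP_1$, then Kim-independence over models is monotone, satisfies the axioms of Definition \ref{def:four} and the independence theorem, and, by Kim's lemma, coincides with Conant-independence.
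\item \cite{CR} If some invariant relation over models is monotone and symmetric, and satisfies existence, strong finite character, and the independence theorem, then $T$ is $\NSOP_1$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Only parts $(a)$ and $(b)$ remain. If $T$ is $\NSOP_1$, then Fact \ref{fact:KR}$(a)$ and minimality show that $\ind^\infty$ implies Kim-independence. The reverse implication is Proposition \ref{prop:compare}$(b)$. The rest of part $(a)$ follows from Theorem \ref{thm:sym} and Fact \ref{fact:KR}$(b)$.

For part $(b)$, let $\ind$ be a stationary independence relation with closure and freedom. Suppose $a,b$ are algebraically closed tuples with $a\cap b=M$. Take a long sequence of tuples $b_\alpha\equiv_M b$, with $b_0=b$ and $b_\alpha\ind_M \acl(Mb_{<\alpha})$. By \cite[Lemma 7.15]{Co}, which says that $\ind$ implies $\ind^d$ for algebraically closed sets containing the base, we have $b_\alpha\ind^d_M b_{<\alpha}$. By \cite[Lemma 7.6]{Co}, algebraic independence of $a$ and $b$ ensures that along any such sequence there is some $a'$ with $a'b_\alpha\equiv_M ab$ for all $\alpha$. Extracting over $Ma'$, and using Proposition \ref{prop:compare}$(a)$ and witnessing, we obtain $a\ind^\infty_M b$. The converse is Proposition \ref{prop:compare}$(c)$.
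\end{proof}

In $\Tp$, the elements of Theorem \ref{thm:asym} satisfy $a\ind^\infty_M b$, by symmetry. So there $\ind^\infty$ is strictly weaker than Conant-independence.

\section{Polygons}\label{sec:poly}

The independence theorem amalgamates three independent pairs into a triangle. The definition of $\NSOP_n$ suggests using an $n$-gon in its place.

\begin{definition}
An \textbf{$m$-gon} over $M$ is a family of complete types $p_t(x_t,x_{t+1})$ over $M$, for $t\in\mathbb{Z}/m\mathbb{Z}$, such that $p_{t-1}$ and $p_t$ agree on $x_t$. We call the $p_t$ its \emph{sides}. A side is \emph{forward} if its realizations satisfy $x_{t+1}\ind^u_M x_t$, and \emph{backward} if they satisfy $x_t\ind^u_M x_{t+1}$. A symmetric relation over models satisfies \textbf{$m$-gon amalgamation} if $\bigcup_t p_t$ is consistent whenever every side is the type of an independent pair.
\end{definition}

For example, algebraic independence in the generic triangle-free graph satisfies $4$-gon amalgamation, since one may take the free amalgam.

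\begin{theorem}\label{thm:poly}
Let $T$ be a complete theory and $n\geq 3$.
\begin{enumerate}[$(a)$]
\item $T$ is $\NSOP_n$ if and only if every $n$-gon with all sides forward is consistent.
\item If $T$ is $\NSOP_n$ and $m\geq 2n-1$, then every $m$-gon, each of whose sides is forward or backward, is consistent.
\end{enumerate}
Hence $T$ is $\NSOP_n$ for some $n$ if and only if some symmetric relation implied by $\ind^u$ satisfies $m$-gon amalgamation for some $m\geq 3$.
\end{theorem}
\begin{proof}
Part $(a)$. Suppose $T$ is $\NSOP_n$, and fix an $n$-gon over $M$ with all sides forward. For each $t$, choose a realization $a_t$ of the type of $x_t$, and a global extension $q_{t+1}$ of $p_t(a_t,x_{t+1})$ which is finitely satisfiable in $M$. By invariance, $q_{t+1}$ contains $p_t(a',x_{t+1})$ for every $a'\equiv_M a_t$. Let $(c_i)_{i<\omega}$ be a Morley sequence over $M$ of a Morley product of the $q_t$, where $c_i=(c_i^t)_t$. Then $p_t(c_0^t,c_1^{t+1})$ holds for all $t$. Applying $\NSOP_n$ to $(Mc_i)_{i<\omega}$, we find tuples $d_t$ with $d_td_{t+1}\equiv_M c_0c_1$ for all $t$. Then $(d_t^t)_t$ realizes the $n$-gon.

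Conversely, by Fact \ref{fact:basic}$(b)$, any indiscernible sequence $(a_i)_{i<\omega}$ is a coheir sequence over some $M$. So we may use the $n$-gon whose sides are all $\tp(a_0a_1/M)$.

Part $(b)$. After reversing the polygon if necessary, we may choose $n$ forward sides. Deleting them leaves $n$ paths, some of which may consist of a single corner. The types along each path can be realized one after another. Let $e_s$, for $s\in\mathbb{Z}/n\mathbb{Z}$, be realizations of the paths in cyclic order. Since $\ind^u_M$ is extensible, the chosen side joining path $s$ to path $s+1$ extends to a forward type with restrictions $\tp(e_s/M)$ and $\tp(e_{s+1}/M)$. Now apply part $(a)$.

For the last statement, use part $(b)$ with the relation ``$a\ind^u_M b$ or $b\ind^u_M a$'' in one direction, and part $(a)$ in the other.
\end{proof}

When $n=3$ one can take $m=3$ in part $(b)$. Indeed, $\NSOP_3$ theories are $\NSOP_1$ \cite{Ch,Mu1}, and Kim-independence is implied by $\ind^u$. One might therefore expect $m=n$ to suffice in general. The theory $\Tp$ shows otherwise.

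\begin{theorem}\label{thm:square}
In $\Tp$ there is an inconsistent $4$-gon with alternately forward and backward sides. Hence no symmetric relation implied by $\ind^u$ satisfies $4$-gon amalgamation.
\end{theorem}
\begin{proof}
Let $M$ be a countable model. We choose finite closed sets $A_0\seq A_1\seq\cdots$ with union $M$. At stage $n$ we also choose new vertices $v^n,w^n$, two ports $b^n_0,b^n_1$ at $v^n$, and a port $d^n$ at $w^n$, all in $A_{n+1}\setminus A_n$. For $\epsilon\in\{0,1\}$, set
\[
K^n_\epsilon=\{b^k_\epsilon,d^k: k<n,\ k\equiv\epsilon\pmod 2\}.
\]
We require that $A_n$, together with the five new elements, is closed and has no new attachments, and that its new edges are exactly the following:
\begin{enumerate}[$(i)$]
\item for both values of $\epsilon$, the port $b^n_\epsilon$ is joined to all of $K^n_\epsilon$;
\item $d^n$ is joined to all of $K^n_0\cup K^n_1$, and to $b^n_\epsilon$ for $\epsilon\equiv n\pmod 2$.
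\end{enumerate}
The sets $K^n_0$ and $K^n_1$ are disjoint, and the ports in their union lie at distinct vertices. So these conditions describe a port system with $A_n$ as a substructure, and it embeds in $M$ over $A_n$.

For $k\leq n$, the set $A_k\cup\{v^n,b^n_0,b^n_1\}$ is closed, and its isomorphism type over $A_k$ does not depend on $n$. The same holds for $A_k\cup\{w^n,d^n\}$. So both $\tp(b^n_0b^n_1/M)$ and $\tp(d^n/M)$ converge as $n\to\infty$.

Any two ports of $K_\epsilon=\bigcup_n K^n_\epsilon$ form an edge. Hence there is a hub $h_\epsilon\in\M$ attached to all of $K_\epsilon$. Fix a nonprincipal ultrafilter $\mathcal{U}_\epsilon$ on the set of natural numbers of parity $\epsilon$, and let
\[
p_\epsilon(x_\epsilon,y_0y_1)=\lim_{n\to\mathcal{U}_\epsilon}\tp(h_\epsilon,b^n_0b^n_1/M),\qquad
q_\epsilon(x_\epsilon,z)=\lim_{n\to\mathcal{U}_\epsilon}\tp(h_\epsilon,d^n/M).
\]
By the convergence above, these four types are the sides of a $4$-gon with corners $x_0$, $y_0y_1$, $x_1$, and $z$. Their realizations satisfy $y_0y_1\ind^u_M x_\epsilon$ and $z\ind^u_M x_\epsilon$, and so the sides are alternately forward and backward.

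The type $p_\epsilon$ says that $y_0,y_1$ are distinct ports at one vertex, and that $I(x_\epsilon,y_\epsilon)$ holds. The type $q_\epsilon$ contains $I(x_\epsilon,z)$. In a realization of the $4$-gon, the two hubs would therefore split and also share a port. This contradicts $(\dagger)$.
\end{proof}

We close with two questions.

\begin{question}
What is the least $m$ for which the conclusion of Theorem \ref{thm:poly}$(b)$ holds in every $\NSOP_4$ theory? The results above leave the values $5$, $6$, and $7$.
\end{question}

\begin{question}
Suppose $T$ is $\NSOP_4$. Is $\ind^\infty$ obtained from $\ind^u$ after finitely many rounds of closing under witnessing and strong finite character?
\end{question}

\end{document}
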